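\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\bf Anelastic limit of the compressible Navier--Stokes system for large ill-prepared data on tori and closed manifolds}
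\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the joint low Mach and low Froude number limit of the barotropic Navier--Stokes equations around an arbitrary smooth positive stratification, on a closed manifold of dimension two or three. The data are large and ill-prepared, and only their critical Besov norms are controlled. We prove that for small Mach number the solution stays smooth on every interval, bounded or not, on which the anelastic flow is regular. It converges in the critical norm to the sum of that flow and an oscillating acoustic profile. This gives global solutions at small Mach number for arbitrary data in dimension two, and for arbitrary potential data in dimension three. No assumption is made on the acoustic spectrum. The main step is the global regularity of the resonant acoustic system, which we deduce from a Strichartz estimate.
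\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a smooth, connected, closed Riemannian manifold of dimension $d\in\{2,3\}$, for example a flat torus or a sphere. A strongly stratified viscous gas on $M$ is described by
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0,\\
&\rho(\partial_tu+\nabla_uu)-\Div\mathbb S(\rho,u)+\frac{\nabla p(\rho)}{\ep^2}=\frac{\rho\nabla G}{\ep^2}.
\end{aligned}\right.
\end{equation}
The density is $\rho$, the velocity is $u$, and $G$ is a smooth potential. The Mach and Froude numbers both equal $\ep\in(0,1]$. The stress is $\mathbb S(\rho,u)=2\mu(\rho)\DD u+\lambda(\rho)(\Div u)\,\mathrm{Id}$, where $\DD u$ is the symmetric part of $\nabla u$. The functions $p,\mu,\lambda$ are smooth on $(0,\infty)$ and satisfy
\[
p'>0,\qquad \mu>0,\qquad 2\mu+d\lambda>0 .
\]
We fix a smooth static density $\rb>0$, so that $\nabla p(\rb)=\rb\nabla G$. Every smooth positive function is the static density of some potential. As $\ep\to0$, one expects the anelastic system \cite{OP}
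\begin{equation}\label{AN}
\rb(\partial_tv+\nabla_vv+\nabla\pi)=\Div\mathbb S(\rb,v),\qquad \Div(\rb v)=0 .
\end{equation}
For $d=2$, $p=\rho^2/2$, $\mu=\rho$ and $\lambda=0$, these are the viscous shallow water and lake equations.

Ill-prepared data generate sound waves of amplitude one, which cannot escape from a compact domain. The question we address is whether the solution of \eqref{CNS} nevertheless stays smooth for as long as that of \eqref{AN} does.

For a flat torus and \emph{constant} $\rb$, the answer is known. The theory goes back to Klainerman and Majda \cite{KM}, and Schochet \cite{S} showed how to filter out the acoustic oscillations. In this setting three sound waves resonate only when their wave vectors are collinear. The nonlinearity of the filtered limit system therefore splits into one-dimensional Burgers nonlinearities, and the system is regular as long as the incompressible flow is; see Masmoudi \cite{M01}, Gallagher \cite{Ga} and Danchin \cite{D1}. On this basis Danchin \cite{D1} answered the question for large subcritical data. Li \cite{Li} recently reached large critical data, by adapting a frequency splitting that Fujii \cite{F} had introduced in the whole space.

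For nonconstant $\rb$, most results concern weak solutions. The anelastic limit was justified by Masmoudi \cite{M07} and by Feireisl, M\'alek, Novotn\'y and Stra\v{s}kraba \cite{FMNS}. Density-dependent viscosities were treated in \cite{BGL,FZ,CFLZ}. For strong solutions, Bresch and M\'etivier \cite{BM} obtained uniform estimates in the inviscid case. The closest viscous result is due to Ou and Wang \cite{OW}, who proved uniform existence and convergence in a bounded domain with slip walls, for ill-prepared data bounded in $H^2$ and in some weighted higher norms. Both results hold on a short interval determined by the size of the data. The same restriction appears, without stratification, in the work of Masmoudi, Rousset and Sun \cite{MRS} on bounded domains.

To see what obstructs longer times, we rewrite \eqref{CNS}. Let $q'(\rho)=p'(\rho)/\rho$, and define $b$, $\sigma$ and $K$ by
\[
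b=\frac{\rb}{p'(\rb)},\qquad \rho=\rb+\ep b\sigma,\qquad q(\rb+bz)-q(\rb)=z+K(x,z)z^2 .
\]
Put $K_0=K(\cdot,0)$, $\dd u=b^{-1}\Div(\rb u)$ and $Au=-\rb^{-1}\Div\mathbb S(\rb,u)$. Then $U=(\sigma,u)$ solves
\begin{equation}\label{U}
\partial_tU+\ep^{-1}LU+\mathbf AU+B(U,U)=(0,r).
\end{equation}
Here $LU=(\dd u,\nabla\sigma)$ and $\mathbf AU=(0,Au)$. The symmetric bilinear map $B$ and the remainder $r$ are given by
\begin{align*}
B(U,U)&=\big(b^{-1}\Div(b\sigma u),\ \nabla_uu+\nabla(K_0\sigma^2)\big),\\
r&=\rho^{-1}\Div\mathbb S(\rho,u)-\rb^{-1}\Div\mathbb S(\rb,u)-\nabla\big((K(x,\ep\sigma)-K_0)\sigma^2\big).
\end{align*}
Write $\Av F=\lim_{R\to\infty}R^{-1}\int_0^RF(\tau)\,d\tau$. The filtered unknown $e^{tL/\ep}U$ should tend to a solution of the limit system
\begin{equation}\label{LS}
\partial_tY+\bar AY+\bar B(Y,Y)=0,
\end{equation}
where
\begin{equation}\label{means}
\bar AY=\Av\, e^{\tau L}\mathbf Ae^{-\tau L}Y,\qquad
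\bar B(Y,Y')=\Av\, e^{\tau L}B(e^{-\tau L}Y,e^{-\tau L}Y').
\end{equation}
Once $\rb$ or the metric varies, there are no wave vectors. Any three acoustic eigenfunctions whose frequencies satisfy $\omega_1+\omega_2=\omega_3$ may interact. In dimension three, the acoustic part of \eqref{LS} is then a quadratic parabolic system with the scaling and the energy law of the Navier--Stokes equations, and it could conceivably blow up even when $v=0$.

\emph{We prove that this does not happen, whatever the metric and the stratification, and we deduce a positive answer to the question above.} To our knowledge the result is new already for smooth data on $\mathbb T^2$ or $\mathbb T^3$ with nonconstant $\rb$, and for constant $\rb$ on a curved manifold.

The main theorem is stated in Section \ref{S2} and its proof is outlined in Section \ref{S3}. Section \ref{S4} reduces it to three propositions, which are proved in Sections \ref{S5} and \ref{S6}. Section \ref{S7} contains the harmonic analysis that we need.

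Unless stated otherwise, the constants $c,C>0$ and those implicit in $\lesssim$ and $\approx$ depend only on $M,\rb,p,\mu,\lambda$ and on the regularity exponents involved.

\section{Notations and the main theorem}\label{S2}

\subsection{Notations}

We use the scalar products $\ip{\sigma}{\sigma'}=\int b\sigma\sigma'$ for functions and $\ip{u}{u'}=\int\rb\, u\cdot u'$ for vector fields, and their sum for pairs. The associated norms are written $\|\cdot\|$. Then $\ip{\nabla\sigma}{u}=-\ip{\sigma}{\dd u}$, so $L$ is skew-symmetric. The operator $A$ is symmetric, and Korn's inequality gives
\begin{equation}\label{korn}
\ip{Au}{u}\ge c\|\DD u\|_{L^2}^2,\qquad \|u\|_{H^1}\lesssim\|\DD u\|_{L^2}+\|u\|.
\end{equation}

All pairs $(\sigma,u)$ are assumed to satisfy $\int b\sigma=0$. This says that $\rho$ and $\rb$ have the same mass, and it is preserved by \eqref{U} and \eqref{LS}. With this convention,
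\[
\ker L=\{(0,v):\Div(\rb v)=0\},\qquad(\ker L)^\perp=\{(\sigma,\nabla\psi)\}.
\]
Elements of $(\ker L)^\perp$ are called \emph{acoustic}. We denote by $\PP$ the orthogonal projector onto $\{v:\Div(\rb v)=0\}$; it annihilates gradients. Let
\[
\cK=\{Z:\ \DD Z=0,\ \Div(\rb Z)=0\}.
\]
This is a finite-dimensional space of smooth Killing fields, and its elements satisfy $\Div Z=Z\cdot\nabla G=0$.

We need a dyadic decomposition that commutes with $L$. Identify vector fields with $1$-forms, let $\mathrm d$ and $\mathrm d^*$ be the exterior derivative and the codifferential, and set
\[
\cH\sigma=\sigma-\dd\nabla\sigma,\qquad
\cH u=u-\nabla\dd u+\rb^{-1}\mathrm d^*\big(\rb\,p'(\rb)\,\mathrm du\big).
\]
Both operators are self-adjoint and bounded below by $1$, and both have the scalar principal symbol $p'(\rb)|\xi|^2$. Since $\mathrm d\nabla=0$ and $\Div\mathrm d^*=0$, we have $\cH\nabla=\nabla\cH$ and $\dd\cH=\cH\dd$. Thus $\cH$ commutes with $L$ and $\PP$, and $\cH$ and $L$ have a common orthonormal basis of smooth complex eigenvectors. On acoustic pairs, $\cH=1-L^2$. On other tensor bundles we put $\cH=1+\nabla^*\nabla$. In every case $\|f\|_{H^\alpha}\approx\|\cH^{\alpha/2}f\|$ for $\alpha\in\mathbb R$.

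Choose $0\le\varphi\in C_c^\infty(\frac14,4)$ with $\sum_{j\in\mathbb Z}\varphi(4^{-j}y)=1$ for $y>0$. For $j\ge0$ let
\[
\Delta_j=\varphi(4^{-j}\cH),\qquad f_j=\Delta_jf,\qquad \Pi_j=\mathbf 1_{(1/4,4)}(4^{-j}\cH),
\]
and let $\cS_j$ be the range of $\Pi_j$, which is finite-dimensional. We call a positive sequence $w$ \emph{admissible} if $w_j\le w_{j+1}\le8w_j$, and we put
\[
\|f\|_{\alpha,w}=\sum_{j\ge0}w_j2^{j\alpha}\|f_j\|,\qquad \|f\|_\alpha=\sum_{j\ge0}2^{j\alpha}\|f_j\| .
\]
The second expression is a norm on the usual Besov space $B^\alpha:=B^\alpha_{2,1}(M)$. The group $e^{\tau L}$ preserves every $\|U_j\|$, hence all these norms. Constants never depend on $w$. The critical index and the solution class are
\[
s=\frac d2-1,\qquad \cY_T=C([0,T];B^s)\cap L^1(0,T;B^{s+2}).
\]
Since $\|f\|_{s+1}^2\le\|f\|_s\|f\|_{s+2}$, we have $\cY_T\subset L^2(0,T;B^{s+1})$.

Call $Y$ \emph{finite} if only finitely many $Y_j$ are nonzero. For finite $Y,Y'$, the functions averaged in \eqref{means} are uniform limits of trigonometric polynomials in every $B^\alpha$, so the means exist. By Lemma \ref{calc},
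\begin{equation}\label{AB}
\|\mathbf AU\|_\alpha\lesssim\|U\|_{\alpha+2},\qquad\|B(U,U')\|_s\lesssim\|U\|_{s+1}\|U'\|_{s+1}.
\end{equation}
By density, the means exist for all arguments in these spaces, and $\bar A,\bar B$ also satisfy \eqref{AB}.

Finally, we recall the classical local theory; see \cite{MN}, whose energy method applies on $M$ with covariant derivatives. Smooth data with positive density generate a unique maximal smooth solution of \eqref{CNS}. It can be continued beyond a finite time $T$ if $\|(\rho,u)\|_{H^3}+\|1/\rho\|_{L^\infty}$ is bounded on $[0,T)$.

\subsection{The main theorem}

\begin{Theorem}\label{main}
Let $U_0=(\sigma_0,u_0)\in B^s$, and let $U_0^\ep=(\sigma_0^\ep,u_0^\ep)$ be smooth data such that
\begin{equation}\label{data}
\|U_0^\ep-U_0\|_s+\ep\|\sigma_0^\ep\|_{s+1}\longrightarrow0\qquad(\ep\to0).
\end{equation}
Let $I=[0,T_0]$ or $I=[0,\infty)$. If $d=3$, assume that \eqref{AN} has a solution with $v(0)=\PP u_0$ that belongs to $\cY_T$ for every $T\in I$. If $d=2$, no assumption is needed. Then:
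\begin{enumerate}
\item {\bf Regularity of the limit system.} System \eqref{LS} has a unique solution with $Y(0)=U_0$ that belongs to $\cY_T$ for every $T\in I$. It has the form $Y=(0,v)+V$, where $v$ solves \eqref{AN} and $V$ is acoustic.
\item {\bf Uniform existence.} There is $\ep_0>0$ such that, for $\ep\le\ep_0$, the solution $U^\ep=(\sigma^\ep,u^\ep)$ of \eqref{U} with data $U_0^\ep$ is smooth on $I\times M$. For every $T\in I$,
\[
\limsup_{\ep\to0}\int_0^T\|u^\ep\|_{s+2}\,dt<\infty .
\]
\item {\bf Convergence in the critical norm.} We have
\[
\lim_{\ep\to0}\ \sup_{t\in I}\Big(\big\|U^\ep(t)-(0,v(t))-e^{-tL/\ep}V(t)\big\|_s+\ep\|\sigma^\ep(t)\|_{s+1}\Big)=0 .
\]
Moreover $U^\ep-e^{-tL/\ep}Y\to0$ in $L^2(0,T;B^{s+1})$ for every $T\in I$.
\end{enumerate}
In particular, $\PP u^\ep\to v$ in $L^\infty(I;B^s)$ and $\rho^\ep\to\rb$ uniformly on $I\times M$.
\end{Theorem}

If $u_0$ is a gradient, then $v=0$ is a global solution of \eqref{AN}. Hence we have an unconditional statement.

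\begin{Corollary}
Let $(\sigma_0,u_0)$ be smooth and of arbitrary size, with $\int b\sigma_0=0$. Suppose that $d=2$, or that $d=3$ and $u_0$ is a gradient. For all sufficiently small $\ep$, system \eqref{CNS} with data $(\rb+\ep b\sigma_0,u_0)$ has a global smooth solution.
\end{Corollary}

\begin{Remark}
The smoothness of $U_0^\ep$ is only qualitative, since \eqref{data} controls no norm above the critical level. Every $U_0\in B^s$ occurs: take $U_0^\ep=\sum_{4^j\le1/\ep}\Delta_jU_0$.
\end{Remark}

\begin{Remark}
For a flat torus and constant $\rb$, the results of \cite{D1,Li} also allow nonsmooth data, external forces and $d\ge4$. Our estimate of the resonant term does not suffice when $d\ge4$. We do not treat walls, because the Strichartz estimates of \cite{BSS} for general domains do not include the exponent that we use.
\end{Remark}

\section{Proof strategy and difficulties}\label{S3}

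The main difficulty is to bound the acoustic part $V$ of the limit system. The energy law controls $V$ in $L^\infty_tL^2\cap L^2_tH^1$, and therefore in $L^4_tB^{1/2}$. In dimension two this suffices, because $H^{1/2}\subset L^4$. In dimension three that embedding fails. However, $\bar B(V,V)$ only involves an average in the fast time $\tau$ of products of free waves, and three-dimensional waves satisfy
\[
\|e^{-\tau L}V\|_{L^4((0,1)\times M)}\lesssim\|V\|_{H^{1/2}} .
\]
The group is isometric, so the same bound holds on every unit interval and passes to the long-time mean. Thus $\bar B(V,V)$ obeys the two-dimensional estimate, and we need no information about the resonant set.

For rotating fluids on a torus, Babin, Mahalov and Nicolaenko \cite{BMN} obtained a gain of this kind by counting lattice points. Bounding a resonant nonlinearity by a Strichartz norm is familiar for Schr\"odinger equations; see for instance \cite{FGH}. The fact that the sound waves exert no force on $v$ is the cancellation underlying \cite{M07,FMNS}.

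The second difficulty is that ordinary derivatives do not commute with $\ep^{-1}L$. We use the blocks $\Delta_j$, which commute with $L$ exactly. Their commutators with $A$ are of lower order, because $\cH$ has a scalar principal symbol. On each block we use a variable-coefficient version of Danchin's functional \cite{D0}.

The third difficulty is that, at critical regularity, a bound on $U^\ep$ does not make $\rho^\ep-\rb$ small. As in \cite{F,Li}, we show that the frequencies above a large fixed threshold $2^J$ remain small, and we compare the remaining ones with the limit system. We implement this through the weights
\[
w^J_j=\min(1,2^{j-J}),
\]
in the manner of frequency envelopes \cite{T}. Only finitely many modes lie below the threshold, so compactness is enough to treat them.

\section{Proof of Theorem \ref{main}}\label{S4}

The proof has five steps. The first three state the propositions that we need.

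\medskip
\noindent{\bf First step. Bounds for the limit system.} The next proposition is proved in Section \ref{S5}.

\begin{Proposition}\label{P1}
Let $Y=(0,v)+V\in\cY_T$ solve \eqref{LS}, with $v=\PP v$ and $V$ acoustic.
\begin{enumerate}
\item[(i)] The field $v$ solves \eqref{AN}. Solutions of \eqref{LS} and of \eqref{AN} in $\cY_T$ are determined by their initial values.
\item[(ii)] We have
\[
\sup_{[0,T]}\|Y\|_s+\int_0^T\|Y\|_{s+2}\le C\|Y(0)\|_s\exp\Big(C(1+T)(1+\|Y(0)\|^4)+C(d-2)\int_0^T\|v\|_{s+1}^2\Big).
\]
\item[(iii)] If $Y\in\cY_T$ for all $T$, there are $Z\in\cK$ and $t_n\to\infty$ such that $Y(t_n)\to(0,Z)$ in $B^s$.
\end{enumerate}
\end{Proposition}

\noindent{\bf Second step. Weighted estimates, uniform in $\ep$.} The next proposition is proved in Subsection \ref{S61}. Put $m_j=\min(4^j,\ep^{-2})$.

\begin{Proposition}\label{P2}
There are $\delta,\ep_1>0$ with the following property. Let $\ep\le\ep_1$, and let $U$ be a smooth solution of \eqref{U} on an interval where $\ep\|\sigma\|_{s+1}\le\delta$. Then $\rb/2\le\rho\le2\rb$, and there are locally Lipschitz functions $e_j(t)\approx\|U_j\|+\ep2^j\|\sigma_j\|$ such that, for every admissible $w$, the sums
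\[
\cE_w=\sum_jw_j2^{js}e_j,\qquad \cD_w=\sum_jw_j2^{js}\big(m_je_j+4^j\|u_j\|\big)
\]
satisfy
\begin{equation}\label{DI}
\cE_w'+c\cD_w\le C\Big(\cE_w+\|U\|_{s+1}\|U\|_{s+1,w}+\ep\|\sigma\|_{s+1,w}\|u\|_{s+2}\Big).
\end{equation}
For $w\equiv1$ the last term can be omitted. Furthermore,
\begin{equation}\label{rem}
\|r\|_s\lesssim\ep\|\sigma\|_{s+1}\big(\|u\|_{s+2}+\|\sigma\|_{s+1}^2\big).
\end{equation}
\end{Proposition}

Since $2^j\|\sigma_j\|\lesssim m_j^{1/2}e_j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{interp}
\|U\|_{s+1,w}^2\lesssim\cE_w\cD_w .
\end{equation}

\begin{Corollary}\label{cont}
Suppose that Proposition \ref{P2} applies on $[0,T')$, where $T'\le T<\infty$, and that $\cE_1(0)+\int_0^{T'}\|U\|_{s+1}^2\le R$. Then, for every admissible $w$,
\begin{equation}\label{wb}
\sup_{[0,T')}\cE_w+\int_0^{T'}\cD_w\le C(T,R)\,\cE_w(0),
\end{equation}
and $U$ extends smoothly beyond $T'$.
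\end{Corollary}

\begin{proof}
By \eqref{DI}, \eqref{interp} and Young's inequality,
\[
\cE_w'+\tfrac c2\cD_w\le C\big(1+\|U\|_{s+1}^2+\|u\|_{s+2}\big)\cE_w,
\]
and the term $\|u\|_{s+2}$ is absent when $w\equiv1$. Gronwall's lemma with $w\equiv1$ bounds $\int\|u\|_{s+2}$. A second application gives \eqref{wb}. The choice $w_j=8^j$ bounds $U$ in $B^{s+3}\subset H^3$, so the continuation criterion applies.
\end{proof}

\noindent{\bf Third step. Stability of rigid motions.} The next proposition is proved in Subsection \ref{S62}.

\begin{Proposition}\label{P3}
Let $Z\in\cK$ and $\eta>0$. There is $\eta'>0$ such that, if $\ep\le\eta'$ and $U(0)$ is smooth with $\|U(0)-(0,Z)\|_s+\ep\|\sigma(0)\|_{s+1}\le\eta'$, then the solution of \eqref{U} is global and smooth, and
\[
\|U(t)-(0,Z)\|_s+\ep\|\sigma(t)\|_{s+1}\le\eta\qquad\text{for all }t\ge0 .
\]
\end{Proposition}

\noindent{\bf Fourth step. Bounded time intervals.} Fix $T\in I$. By Proposition \ref{P1}, there is $R_0$ such that every solution $Y\in\cY_{T'}$ of \eqref{LS} with $T'\le T$ and $Y(0)=U_0$ satisfies
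\begin{equation}\label{R0}
\int_0^{T'}\|Y\|_{s+1}^2\le R_0 .
\end{equation}
When $d=3$, we use here that the anelastic part of $Y$ is the given $v$, by uniqueness.

Let $t_\ep\le T$ be the largest time such that $U^\ep$ is smooth on $[0,t_\ep)$ and
\begin{equation}\label{boot}
\int_0^{t_\ep}\|U^\ep\|_{s+1}^2\le R_0+1,\qquad\sup_{[0,t_\ep)}\ep\|\sigma^\ep\|_{s+1}\le\delta .
\end{equation}
By \eqref{data}, $t_\ep>0$ for small $\ep$. By Corollary \ref{cont}, $U^\ep$ is smooth beyond $t_\ep$, and \eqref{wb} holds on $[0,t_\ep]$ with a constant independent of $\ep$.

Since $w^J\le1$, we have
\[
\cE_{w^J}(0)\lesssim\|U_0\|_{s,w^J}+\|U_0^\ep-U_0\|_s+\ep\|\sigma_0^\ep\|_{s+1},
\]
and $\|U_0\|_{s,w^J}\to0$ as $J\to\infty$ by dominated convergence. Hence \eqref{wb} and \eqref{interp} give
\begin{equation}\label{tail}
\lim_{J\to\infty}\limsup_{\ep\to0}\Big(\sup_{[0,t_\ep]}\cE_{w^J}+\int_0^{t_\ep}\|U^\ep\|^2_{s+1,w^J}\Big)=0 .
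\end{equation}
Now $\ep\|\sigma^\ep\|_{s+1}\lesssim\cE_{w^J}+\ep2^J\cE_1$. Together with \eqref{tail} and \eqref{rem}, this yields
\begin{equation}\label{small}
\sup_{[0,t_\ep]}\ep\|\sigma^\ep\|_{s+1}\to0,\qquad\int_0^{t_\ep}\|r^\ep\|_s\to0 .
\end{equation}

Take any sequence $\ep\to0$, and pass to a subsequence along which $t_\ep\to T'\in[0,T]$. Let $Y^\ep(t)=e^{tL/\ep}U^\ep(t)$ for $t\le t_\ep$, and $Y^\ep(t)=Y^\ep(t_\ep)$ for $t_\ep\le t\le T$. On $[0,t_\ep]$,
\begin{equation}\label{filt}
\partial_tY^\ep=-e^{tL/\ep}\Big(\mathbf Ae^{-tL/\ep}Y^\ep+B(e^{-tL/\ep}Y^\ep,e^{-tL/\ep}Y^\ep)-(0,r^\ep)\Big).
\end{equation}
Each $\Delta_j$ has a smooth kernel, and $\|B(U,U)\|_{L^1}\lesssim\|U\|\|U\|_{H^1}$. So $\partial_t\Delta_jY^\ep$ is the sum of a term bounded in $L^2(0,T;\cS_j)$ and a term tending to zero in $L^1(0,T;\cS_j)$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which every $\Delta_jY^\ep$ converges uniformly. By \eqref{tail}, there is then $Y$ such that
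\begin{equation}\label{conv}
Y^\ep\to Y\ \text{ in }C([0,T];B^s),\qquad \mathbf 1_{[0,t_\ep]}Y^\ep\to\mathbf 1_{[0,T']}Y\ \text{ in }L^2(0,T;B^{s+1}).
\end{equation}
Since $m_je_j\gtrsim4^j\|U^\ep_j\|$ when $\ep2^j\le1$, Fatou's lemma and \eqref{wb} show that $Y\in\cY_{T'}$.

We pass to the limit, in $B^{s-1}$, in the time integral of \eqref{filt}. By \eqref{AB} and \eqref{conv}, we may replace $Y^\ep$ by $Y$ on the right-hand side. By \eqref{AB} again, we may approximate $Y$ in $L^2(0,T';B^{s+1})$ by step functions whose values are finite pairs, with an error uniform in $\ep$. For these step functions the limit is given by \eqref{means}. Hence $Y$ solves \eqref{LS} on $[0,T']$, with $Y(0)=U_0$.

It follows from \eqref{R0} and \eqref{conv} that
\[
\int_0^{t_\ep}\|U^\ep\|_{s+1}^2=\int_0^{t_\ep}\|Y^\ep\|_{s+1}^2\longrightarrow\int_0^{T'}\|Y\|_{s+1}^2\le R_0 .
\]
In view of \eqref{small}, both inequalities in \eqref{boot} are eventually strict. This forces $t_\ep=T$ along the subsequence. The original sequence was arbitrary and $Y$ is unique. Therefore $t_\ep=T$ for all small $\ep$, and the whole family converges. This proves all the assertions on $[0,T]$.

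\medskip
\noindent{\bf Fifth step. The half-line.} Let $I=[0,\infty)$. By the fourth step, $Y$ is global. Take $Z$ from Proposition \ref{P1}(iii). Given $\eta>0$, take $\eta'$ from Proposition \ref{P3}, and choose $T$ with $\|Y(T)-(0,Z)\|_s\le\eta'/2$.

The group $e^{\tau L}$ fixes $(0,Z)$. By the fourth step, Proposition \ref{P3} therefore applies to $U^\ep(T)$ for small $\ep$. Thus $U^\ep$ is global, and
\[
\|U^\ep(t)-(0,Z)\|_s+\ep\|\sigma^\ep(t)\|_{s+1}\le\eta\qquad(t\ge T).
\]
Letting $\ep\to0$ at fixed $t\ge T$ gives $\|Y(t)-(0,Z)\|_s\le\eta$. Consequently $\|U^\ep(t)-e^{-tL/\ep}Y(t)\|_s\le2\eta$ for all $t\ge T$. Since $\eta$ is arbitrary, the convergence is uniform on $[0,\infty)$. \hfill$\Box$

\section{Global bounds for the limit system}\label{S5}

\subsection{Structure of the averaged operators}

\begin{Lemma}\label{struct}
Let $Y=(0,v)+V\in B^{s+2}$, with $v=\PP v$ and $V$ acoustic.
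\begin{enumerate}
\item[(a)] $\bar A(0,v)=(0,\PP Av)$. The pair $\bar AV$ is acoustic, $\Delta_j\bar AV=\bar AV_j$, and $\ip{\bar AV}{V}\ge c\|V\|_{H^1}^2$.
\item[(b)] The projection of $\bar B(Y,Y)$ onto $\ker L$ is $(0,\PP\nabla_vv)$. If $V=0$, this is all of $\bar B(Y,Y)$.
\item[(c)] $\ip{\bar B(Y,Y)}{Y}=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By density we may assume that $Y$ is finite. Write $e^{-\tau L}V=(\sigma(\tau),\nabla\psi(\tau))$. Its mean in $\tau$ is zero, since $\Av e^{\tau L}$ is the projector onto $\ker L$.

(a) The first formula is immediate. The operator $\bar A$ commutes with $e^{\tau L}$, hence with the spectral projectors of $L$. On acoustic pairs $\Delta_j$ is a function of $L$. This gives the next two claims.

If $L(\theta,y)=i\omega(\theta,y)$ with $\omega\ne0$, then $\ip{\dd y}{\theta}=-\ip{y}{\nabla\theta}$ implies $\|\theta\|=\|y\|$. Products of modes with different $\omega$ have mean zero, so $\Av\|\cH^{1/2}\nabla\psi\|^2=\frac12\|\cH^{1/2}V\|^2$. By \eqref{korn} and elliptic regularity,
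\[
\ip{\bar AV}{V}=\Av\ip{A\nabla\psi}{\nabla\psi}\gtrsim\Av\|\Delta\psi\|_{L^2}^2\gtrsim\Av\|\nabla\psi\|_{H^1}^2\gtrsim\|V\|_{H^1}^2 .
\]

(b) The projection equals $(0,\Av\PP\nabla_uu)$ with $u=v+\nabla\psi(\tau)$. The term $\nabla_{\nabla\psi}\nabla\psi=\frac12\nabla|\nabla\psi|^2$ is annihilated by $\PP$, and the terms linear in $\nabla\psi$ have mean zero. If $V=0$, then $\bar B(Y,Y)=\Av e^{\tau L}(0,\nabla_vv)=(0,\PP\nabla_vv)$.

(c) The pair $W=e^{-\tau L}Y=(\sigma,u)$ satisfies $b\,\partial_\tau\sigma=-\Div(\rb u)$ and $\partial_\tau u=-\nabla\sigma$. Integrating by parts,
\begin{align*}
\ip{B(W,W)}{W}&=-\int b\sigma\,u\cdot\nabla\sigma-\int\Div(\rb u)\Big(\frac{|u|^2}2+K_0\sigma^2\Big)\\
&=\frac{d}{d\tau}\int b\Big(\frac{\sigma|u|^2}{2}+\frac{K_0\sigma^3}{3}\Big).
\end{align*}
The last integral is bounded in $\tau$, so its derivative has mean zero.
\end{proof}

\subsection{A two-dimensional estimate for the resonant term}

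\begin{Lemma}\label{key}
Let $V\in B^{s+3/2}$. If $d=3$, assume that $V$ is acoustic. Then
\begin{equation}\label{lady}
\|\bar B(V,V)\|_s\lesssim\|V\|_{1/2}\|V\|_{s+3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $W_k(\tau)=e^{-\tau L}V_k\in\cS_k$. It is enough to show that, for $k\le l$ and every interval $I_1$ of length one,
\begin{equation}\label{bil}
\int_{I_1}\|B(W_k,W_l)\|_s\,d\tau\lesssim2^{k/2}2^{l(s+3/2)}\|V_k\|\|V_l\| .
\end{equation}
Indeed, $e^{\tau L}$ is isometric on $B^s$, so $\|\bar B(V_k,V_l)\|_s$ then obeys the same bound, and we can sum over $k\le l$.

If $d=2$, then \eqref{dy} gives $\|B(W_k,W_l)\|_0\lesssim2^{k+l}\|V_k\|\|V_l\|$ for every $\tau$. This implies \eqref{bil}.

Let $d=3$. We first show that, for each integer $a\ge0$,
\begin{equation}\label{L4}
\|W_k\|_{L^4(I_1;W^{a,4})}\lesssim2^{k(a+1/2)}\|V_k\| .
\end{equation}
Write $W_k=(\sigma,\nabla\psi)$ with $\int b\psi=0$. Then $\partial_\tau\psi=-\sigma$ and $\partial_\tau\sigma=-\dd\nabla\psi$. Each of the functions $f=\sigma$ and $f=2^k\psi$ takes values in $\cS_k$ and satisfies, for all $\tau$,
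\[
\partial_\tau^2f=\dd\nabla f,\qquad\|f\|+2^{-k}\|\partial_\tau f\|\lesssim\|V_k\| .
\]
Let $\widetilde\Delta$ be the Laplace--Beltrami operator of the metric of $M$ divided by $p'(\rb)$. It has the same principal symbol as $\dd\nabla$. If $\cT$ is a scalar differential operator of order $a$, then
\[
(\partial_\tau^2-\widetilde\Delta)\cT f=(\cT\dd\nabla-\widetilde\Delta\cT)f,
\]
and the operator on the right has order at most $a+1$. Hence, uniformly in $\tau$,
\[
\|\cT f\|_{H^{1/2}}+\|\partial_\tau\cT f\|_{H^{-1/2}}+\|(\partial_\tau^2-\widetilde\Delta)\cT f\|_{H^{-1/2}}\lesssim2^{k(a+1/2)}\|V_k\| .
\]
Lemma \ref{str} bounds $\cT f$ in $L^4(I_1\times M)$ by the same quantity. This proves \eqref{L4}.

For acoustic pairs, $B(W,W)$ is a first-order differential operator applied to $W\otimes W$, because $\nabla_{\nabla\psi}\nabla\psi=\frac12\nabla|\nabla\psi|^2$. Polarizing, and splitting the sum that defines the $B^{3/2}$ norm at $j=l$, we obtain
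\[
\|B(W_k,W_l)\|_{1/2}\lesssim\|W_k\otimes W_l\|_{3/2}\lesssim2^{3l/2}\Big(\|W_k\otimes W_l\|_{L^2}+4^{-l}\|W_k\otimes W_l\|_{H^2}\Big).
\]
By the Leibniz rule, H\"older's inequality and \eqref{L4}, the integral over $I_1$ of the last bracket is at most $C2^{k/2}2^{l/2}\|V_k\|\|V_l\|$. This is \eqref{bil}.
\end{proof}

\subsection{The proof of Proposition \ref{P1}}

We start with a linear estimate. Let $Y=(0,v)+V\in\cY_T$ solve $\partial_tY+\bar AY=F\in L^1(0,T;B^s)$. Apply $\Delta_j$ and take the scalar product with $Y_j$. Lemma \ref{struct}(a) and \eqref{korn} give
\[
\|Y_j\|'+c4^j\|Y_j\|\le C\|Y_j\|+\|[\Delta_j,A]v\|+\|F_j\| .
\]
Multiply by $2^{js}$ and sum. By \eqref{comA} the commutators contribute at most $C\|Y\|_{s+1}$, which is absorbed by interpolation. Thus
\begin{equation}\label{lin}
\frac d{dt}\|Y\|_s+c\|Y\|_{s+2}\le C\|Y\|_s+\|F\|_s .
\end{equation}

(i) By Lemma \ref{struct}, the projection of \eqref{LS} onto $\ker L$ is $\partial_tv+\PP(Av+\nabla_vv)=0$, which is \eqref{AN}. Conversely, if $v$ solves \eqref{AN}, then $(0,v)$ solves \eqref{LS}. It therefore suffices to prove uniqueness for \eqref{LS}. The difference $X$ of two solutions $Y,Y'$ satisfies \eqref{lin} with
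\[
\|F\|_s\lesssim\|Y+Y'\|_{s+1}\|X\|_s^{1/2}\|X\|_{s+2}^{1/2}.
\]
Young's inequality and Gronwall's lemma show that $X=0$ if $X(0)=0$.

(ii) Lemma \ref{struct} gives the energy inequality
\begin{equation}\label{en}
\frac d{dt}\|Y\|^2+c\big(\|\DD v\|_{L^2}^2+\|V\|_{H^1}^2\big)\le0 .
\end{equation}
Since $\|Y\|_{1/2}^2\lesssim\|Y\|\|Y\|_{H^1}$, it follows from \eqref{en} and \eqref{korn} that
\begin{equation}\label{L4t}
\int_0^T\|Y\|_{1/2}^4\lesssim(1+T)\|Y(0)\|^4 .
\end{equation}
If $d=2$, we apply Lemma \ref{key} to $Y$. If $d=3$, we apply it to $V$ and use \eqref{AB} for the terms containing $v$. In both cases,
\begin{align*}
\|\bar B(Y,Y)\|_s&\lesssim\|Y\|_{1/2}\|Y\|_{s+3/2}+(d-2)\|v\|_{s+1}\|Y\|_{s+1}\\
&\le\|Y\|_{1/2}\|Y\|_s^{1/4}\|Y\|_{s+2}^{3/4}+(d-2)\|v\|_{s+1}\|Y\|_s^{1/2}\|Y\|_{s+2}^{1/2}.
\end{align*}
Inserting this into \eqref{lin} and using Young's inequality, we get
\[
\frac d{dt}\|Y\|_s+\frac c2\|Y\|_{s+2}\le C\Big(1+\|Y\|_{1/2}^4+(d-2)\|v\|_{s+1}^2\Big)\|Y\|_s .
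\]
Gronwall's lemma and \eqref{L4t} give (ii).

(iii) For $Z'\in\cK$ we have $\ip{Av}{Z'}=0$ and $\ip{\nabla_vv}{Z'}=-\int\rb\,v\cdot\nabla_vZ'=0$. So the orthogonal projection $Z$ of $v(t)$ onto $\cK$ does not depend on $t$. By \eqref{korn} and the compactness of $H^1\subset L^2$, we have $\|y\|_{H^1}\lesssim\|\DD y\|_{L^2}$ whenever $y=\PP y$ is orthogonal to $\cK$. Hence \eqref{en} gives
\[
\int_0^\infty\|Y-(0,Z)\|_{H^1}^2\,dt<\infty .
\]
Since $H^1\subset B^s$, this proves (iii). \hfill$\Box$

\section{Uniform estimates for the compressible system}\label{S6}

\subsection{The proof of Proposition \ref{P2}}\label{S61}

Since $B^{s+1}\subset L^\infty$, we have $\rb/2\le\rho\le2\rb$ if $\delta$ is small. The functions $\rho^{-1}-\rb^{-1}$, $\mu(\rho)-\mu(\rb)$, $\lambda(\rho)-\lambda(\rb)$ and $K(x,\ep\sigma)-K_0$ are smooth functions of $(x,\ep\sigma)$ that vanish when $\sigma=0$. Lemma \ref{calc}(c),(d) therefore gives
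\begin{equation}\label{rw}
\|r\|_{s,w}\lesssim\ep\|\sigma\|_{s+1}\|u\|_{s+2,w}+\ep\|\sigma\|_{s+1,w}\|u\|_{s+2}+\ep\|\sigma\|_{s+1}^2\|\sigma\|_{s+1,w}.
\end{equation}
The case $w\equiv1$ is \eqref{rem}.

\medskip
\noindent\emph{The localized system.} Put $N=b^{-1}\Div(b\sigma u)$. Since $\Delta_j$ commutes with $L$,
\begin{equation}\label{loc}
\partial_t\sigma_j+\ep^{-1}\dd u_j=-N_j,\qquad\partial_tu_j+\ep^{-1}\nabla\sigma_j+Au_j=g^j,
\end{equation}
where
\[
g^j=\Delta_j\big(r-\nabla_uu-\nabla(K_0\sigma^2)\big)-[\Delta_j,A]u .
\]
We also write
\[
N_j=\nabla_u\sigma_j+f^j,\qquad f^j=[\Delta_j,\nabla_u]\sigma+\Delta_j\big(\sigma b^{-1}\Div(bu)\big).
\]

\noindent\emph{The functional on one block.} Let
\[
\nu=\frac{2\mu(\rb)+\lambda(\rb)}{\rb\,p'(\rb)}>0,\qquad \cT_0\theta=A\nabla\theta+\nabla\dd(\nu\nabla\theta).
\]
The function $\nu$ is chosen so that the third-order terms in $\cT_0$ cancel. Thus $\cT_0$ has order two. For a small fixed $\kappa>0$, define
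\[
E_j^2=\|U_j\|^2+2\kappa\ep\ip{u_j}{\nabla\sigma_j}+\kappa\ep^2\ip{\nu\nabla\sigma_j}{\nabla\sigma_j}.
\]
Since $\|\sigma_j\|^2+\|\nabla\sigma_j\|^2\approx4^j\|\sigma_j\|^2$, we have $E_j\approx\|U_j\|+\ep2^j\|\sigma_j\|$. Equations \eqref{loc} give
\begin{align*}
\tfrac12\tfrac d{dt}\|U_j\|^2&=-\ip{Au_j}{u_j}+\ip{g^j}{u_j}-\ip{N_j}{\sigma_j},\\
\ep\tfrac d{dt}\ip{u_j}{\nabla\sigma_j}&=-\|\nabla\sigma_j\|^2+\|\dd u_j\|^2-\ep\ip{u_j}{A\nabla\sigma_j}+\ep\ip{g^j}{\nabla\sigma_j}+\ep\ip{N_j}{\dd u_j},\\
\tfrac{\ep^2}2\tfrac d{dt}\ip{\nu\nabla\sigma_j}{\nabla\sigma_j}&=-\ep\ip{u_j}{\nabla\dd(\nu\nabla\sigma_j)}+\ep^2\ip{N_j}{\dd(\nu\nabla\sigma_j)}.
\end{align*}
Add the first identity to $\kappa$ times the other two. The terms without $g^j$ or $N_j$ sum to
\[
-\ip{Au_j}{u_j}-\kappa\|\nabla\sigma_j\|^2+\kappa\|\dd u_j\|^2-\kappa\ep\ip{u_j}{\cT_0\sigma_j}.
\]
The last term is $O(\ep4^j\|U_j\|^2)$. Choose first $\kappa$ and then $\ep_1$ small. By \eqref{korn}, the sum is then at most $-c4^j\|U_j\|^2+C\|U_j\|^2$. Note that $4^j\|U_j\|^2\gtrsim m_jE_j^2$.

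The terms containing $g^j$, and the term $\ip{N_j}{\sigma_j}$, are at most $C(\|g^j\|+\|N_j\|)E_j$. In the two remaining terms we substitute $N_j=\nabla_u\sigma_j+f^j$. The contribution of $f^j$ is at most $C\ep2^j\|f^j\|E_j$. For the transport part, we have
\begin{align*}
\ep|\ip{\nabla_u\sigma_j}{\dd u_j}|&\lesssim2^j\|u\|_{L^\infty}\|u_j\|E_j,\\
\ep^2|\ip{\nabla_u\sigma_j}{\dd(\nu\nabla\sigma_j)}|&=\ep^2|\ip{\nabla(\nabla_u\sigma_j)}{\nu\nabla\sigma_j}|\lesssim\ep2^j\|u\|_{C^1}\|\sigma_j\|E_j .
\end{align*}
The second bound follows by integration by parts from the identity
\[
\nabla(\nabla_u\theta)\cdot\nabla\theta=\tfrac12\nabla_u|\nabla\theta|^2+(\nabla_{\nabla\theta}u)\cdot\nabla\theta .
\]
Dividing by $E_j$, we obtain almost everywhere
\begin{equation}\label{Ej}
E_j'+cm_jE_j\le CS_j,
\end{equation}
with
\[
S_j=\|U_j\|+\|g^j\|+\|N_j\|+2^j\|u\|_{L^\infty}\|u_j\|+\ep2^j\big(\|f^j\|+\|u\|_{C^1}\|\sigma_j\|\big).
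\]

\noindent\emph{Smoothing of the velocity.} If $\ep2^j\le1$, then $4^j\|u_j\|\lesssim m_jE_j$, and we put $e_j=E_j$. If $\ep2^j>1$, the second equation in \eqref{loc} gives
\[
\|u_j\|'+c4^j\|u_j\|\le\ep^{-1}\|\nabla\sigma_j\|+CS_j\le Cm_jE_j+CS_j .
\]
In this case we put $e_j=E_j+\kappa'\|u_j\|$, with $\kappa'>0$ small and fixed. In both cases, \eqref{Ej} yields
\begin{equation}\label{ej}
e_j'+c\big(m_je_j+4^j\|u_j\|\big)\le CS_j .
\end{equation}

\noindent\emph{Summation.} Lemma \ref{calc} gives $\|u\|_{L^\infty}\lesssim\|u\|_{s+1}$, $\|u\|_{C^1}\lesssim\|u\|_{s+2}$ and
\[
\|N\|_{s,w}+\|\nabla_uu\|_{s,w}+\|\nabla(K_0\sigma^2)\|_{s,w}\lesssim\|U\|_{s+1}\|U\|_{s+1,w}.
\]
We estimate $f^j$ by \eqref{comT} and Lemma \ref{calc}(c), the commutator with $A$ by \eqref{comA}, and $r$ by \eqref{rw}. The result is
\[
\sum_jw_j2^{js}S_j\lesssim\cE_w+\|u\|_{s+1,w}+\|U\|_{s+1}\|U\|_{s+1,w}+\ep\|\sigma\|_{s+1}\|u\|_{s+2,w}+\ep\|\sigma\|_{s+1,w}\|u\|_{s+2}.
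\]
Now sum \eqref{ej} with the weights $w_j2^{js}$. The second term on the right is absorbed by \eqref{interp} and Young's inequality. The fourth is at most $\delta\cD_w$, so it is absorbed when $\delta$ is small. If $w\equiv1$, the fifth equals the fourth. This proves \eqref{DI}. \hfill$\Box$

\subsection{The proof of Proposition \ref{P3}}\label{S62}

In this proof constants may depend on $Z$, but not on the large integer $J$ chosen below. Put $\mathbf Z=(0,Z)$ and $w=w^J$, and assume that $\eta'\le\min(2^{-J},\ep_1)$. Since $w_j\le2^{j-J}$, we have
\[
\|\mathbf Z\|_{s,w}+\cE_w(0)\le C2^{-J}.
\]
Let $\gamma>0$ be a small constant independent of $J$. We work on the maximal interval on which $U$ is smooth, $\cE_w\le\gamma$ and $\ep\|\sigma\|_{s+1}\le\delta$. It is nontrivial if $J$ is large.

\medskip
\noindent\emph{Low frequencies.} Let $Q(x,\rho)=\int_{\rb}^\rho(q(y)-q(\rb))\,dy$, so that $Q\approx\ep^2\sigma^2$. The energy $\int(\frac12\rho|u|^2+\ep^{-2}Q)$ is nonincreasing. The quantity $\int\rho u\cdot Z$ is constant, because $\DD Z=0$ and $Z\cdot\nabla G=0$. Consequently
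\[
\int\Big(\frac12\rho|u-Z|^2+\frac{Q}{\ep^2}\Big)-\frac\ep2\int b\sigma|Z|^2
\]
is nonincreasing. This gives $\|U(t)-\mathbf Z\|\le C(\eta'+\ep)\le2C\eta'$. Taking $\eta'$ small in terms of $J$, we obtain
\begin{equation}\label{low}
\sum_{j<J}2^{j(s+2)}\|\Delta_j(U(t)-\mathbf Z)\|\le2^{-J}.
\end{equation}

\noindent\emph{High frequencies.} By \eqref{low}, $\|U\|_{s+1}\le C+\|U\|_{s+1,w}$ and $\|u\|_{s+2}\le C+\cD_w$. Then \eqref{DI} and \eqref{interp} give
\[
\cE_w'+c\cD_w\le C\big(\cE_w+(\cE_w\cD_w)^{1/2}+\cE_w\cD_w\big).
\]
If $\gamma$ is small enough, it follows that
\begin{equation}\label{trap}
\cE_w'+\tfrac c2\cD_w\le C_1\cE_w .
\end{equation}
Fix $j_*$ with $\frac c24^{j_*}\ge C_1+1$, and take $J\ge j_*$. Since $\ep\le2^{-J}$, we have $m_j\ge4^{j_*}$ for $j\ge j_*$. As $\|U\|\le C$, we deduce that
\[
\cE_w'+\cE_w\le(C_1+1)\sum_{j<j_*}w_j2^{js}e_j\le C2^{-J}.
\]
Hence $\cE_w(t)\le C2^{-J}$. Combining this with \eqref{low}, we get
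\[
\|U(t)-\mathbf Z\|_s+\ep\|\sigma(t)\|_{s+1}\le C2^{-J}.
\]
Choose $J$ so large that $C2^{-J}<\min(\eta,\gamma,\delta)$. Then both inequalities defining our interval hold with a margin. On bounded time intervals, \eqref{trap} and \eqref{interp} bound $\int\|U\|_{s+1}^2$, so Corollary \ref{cont} excludes a loss of smoothness. The interval is therefore $[0,\infty)$. \hfill$\Box$

\section{Appendix}\label{S7}

The first two lemmas are the usual rules of Littlewood--Paley theory. We prove them because our blocks are defined by $\cH$ and our norms carry weights. A dot denotes any bilinear bundle map with smooth coefficients. The integer $m\ge0$ is arbitrary, and constants may depend on it.

\begin{Lemma}\label{calc}
Let $w$ be admissible.
\begin{enumerate}
\item[(a)] If $f\in\cS_k$, then $\|f\|_{C^a}\lesssim2^{k(a+d/2)}\|f\|$. A differential operator $\cT$ of order $a$ with smooth coefficients satisfies $\|\Pi_j\cT\Pi_l\|\lesssim2^{al-m|j-l|}$, and hence $\|\cT f\|_{\alpha,w}\lesssim\|f\|_{\alpha+a,w}$.
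\item[(b)] Let $f\in\cS_k$ and $g\in\cS_l$, and let $j_1\le j_2\le j_3$ be the numbers $j,k,l$ in increasing order. Then
\begin{equation}\label{tri}
\|\Pi_j(\nabla^af\cdot\nabla^{a'}g)\|\lesssim2^{ak+a'l}\,2^{j_1d/2}\,2^{-m(j_3-j_2)}\|f\|\|g\| .
\end{equation}
For $\alpha\ge0$, with $n=\max(k,l)$ and $n'=\min(k,l)$,
\begin{equation}\label{dy}
\|\nabla^af\cdot\nabla^{a'}g\|_{\alpha,w}\lesssim w_n2^{n\alpha+n'd/2}\,2^{ak+a'l}\|f\|\|g\| .
\end{equation}
\item[(c)] If $0\le\alpha\le s+1$, then $\|f\cdot g\|_{\alpha,w}\lesssim\|f\|_{s+1}\|g\|_{\alpha,w}+\|f\|_{s+1,w}\|g\|_\alpha$.
\item[(d)] Let $F(x,z)$ be smooth near $M\times\{0\}$, with $F(x,0)=0$. If $\|z\|_{s+1}$ is small enough, then $\|F(\cdot,z)\|_{s+1,w}\le C_F\|z\|_{s+1,w}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $\cS_k$ we have $\|f\|_{H^\alpha}\approx2^{k\alpha}\|f\|$ for every real $\alpha$.

(a) Use the inequality $\|f\|_{L^\infty}\lesssim\|f\|_{L^2}^{1-d/4}\|f\|_{H^2}^{d/4}$ and the boundedness of $\cT:H^{a\pm m}\to H^{\pm m}$.

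(b) Test the product against an element of $\cS_j$. Of the three factors, estimate the one with index $j_3$ in $H^{-m}$ and the product of the other two in $H^m$. In that product, apply the Leibniz rule and put the factor with index $j_1$ in $L^\infty$. This gives \eqref{tri}.

To obtain \eqref{dy}, multiply by $w_j2^{j\alpha}$ and sum. For $j\ge n'$, we have $j_1=n'$ and $j_3-j_2=|j-n|$, and we take $m>\alpha+3$. For $j<n'$, we use $\sum_{j<n'}w_j2^{j(\alpha+d/2)}\lesssim w_{n'}2^{n'(\alpha+d/2)}$.

(c) Sum \eqref{dy} over $k$ and $l$, noting that $w_n2^{n\alpha+n'd/2}\le(w_k+w_l)2^{kd/2+l\alpha}$.

(d) Let $z_{<k}=\sum_{i<k}z_i$. Then
\[
F(\cdot,z)=\sum_kh^kz_k,\qquad h^k=\int_0^1\partial_zF(\cdot,z_{<k}+\theta z_k)\,d\theta .
\]
By (a) and the chain rule, $\|h^k\|_{C^m}\lesssim2^{km}$. Hence $\|\Delta_j(h^kz_k)\|\lesssim\min(1,2^{m(k-j)})\|z_k\|$. Multiply by $w_j2^{jd/2}$ and sum, with $m=5$.
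\end{proof}

\begin{Lemma}
For every admissible $w$,
\begin{align}
\sum_jw_j2^{js}\|[\Delta_j,A]u\|&\lesssim\|u\|_{s+1,w},\label{comA}\\
\sum_jw_j2^{j(s+1)}\|[\Delta_j,\nabla_u]\sigma\|&\lesssim\|u\|_{s+2}\|\sigma\|_{s+1,w}+\|u\|_{s+2,w}\|\sigma\|_{s+1}.\label{comT}
\end{align}
\end{Lemma}

\begin{proof}
Write $\varphi(y)=\int e^{i\theta y}\widehat\varphi(\theta)\,d\theta$ and $\cH_j=4^{-j}\cH$. For any differential operator $\cT$,
\[
[\Delta_j,\cT]=i4^{-j}\int\widehat\varphi(\theta)\int_0^\theta e^{i(\theta-\theta')\cH_j}[\cH,\cT]e^{i\theta'\cH_j}\,d\theta'\,d\theta .
\]
The exponentials are unitary and commute with every $\Pi_l$. Moreover, $[\Delta_j,\cT]\Pi_l=\Delta_j\cT\Pi_l$ takes values in $\cS_j$ when $|j-l|\ge2$. Therefore
\begin{equation}\label{com}
\|[\Delta_j,\cT]\Pi_l\|\lesssim
\begin{cases}4^{-j}\|[\cH,\cT]\Pi_l\|,&|j-l|\le1,\\[2pt] 4^{-j}\|\Pi_j[\cH,\cT]\Pi_l\|,&|j-l|\ge2.\end{cases}
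\end{equation}
Since $\cH$ has a scalar principal symbol, $[\cH,A]$ has order three. Lemma \ref{calc}(a) and \eqref{com} give $\|[\Delta_j,A]\Pi_l\|\lesssim2^{l-m|j-l|}$, and \eqref{comA} follows.

For \eqref{comT}, it suffices to prove that
\begin{equation}\label{kl}
\sum_jw_j2^{jd/2}\|[\Delta_j,\nabla_{u_k}]\sigma_l\|\lesssim w_{\max(k,l)}2^{k(d/2+1)}2^{ld/2}\|u_k\|\|\sigma_l\| .
\end{equation}
If $k\ge l$, we estimate the two terms of the commutator separately. The term $\Delta_j\nabla_{u_k}\sigma_l$ is covered by \eqref{dy}. The term $\nabla_{u_k}\Delta_j\sigma_l$ vanishes unless $|j-l|\le1$, and its norm is at most $C2^{kd/2+l}\|u_k\|\|\sigma_l\|$.

Now let $k<l$. The expression $[\cH,\nabla_{u_k}]f$ is a sum of terms $\nabla^au_k\cdot\nabla^{a'}f$ with $a'\le2$ and $a+a'\le3$. For these terms $2^{ak+a'l}\le2^{k+2l}$. If $j\ge k$, then \eqref{com}, Lemma \ref{calc}(a) and \eqref{tri} give
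\[
\|[\Delta_j,\nabla_{u_k}]\sigma_l\|\lesssim2^{k(d/2+1)}2^{-m|j-l|}\|u_k\|\|\sigma_l\| .
\]
If $j<k$, then $\Delta_j\sigma_l=0$, and \eqref{tri} with $m=1$ gives
\[
\|[\Delta_j,\nabla_{u_k}]\sigma_l\|\lesssim2^{k+jd/2}\|u_k\|\|\sigma_l\| .
\]
Summing these two bounds over $j$ proves \eqref{kl}.
\end{proof}

\begin{Lemma}[Strichartz estimate \cite{K,MSS}]\label{str}
Let $\widetilde\Delta$ be the Laplace--Beltrami operator of a smooth metric on a closed three-dimensional manifold $M$. For every smooth $f$ on $[0,1]\times M$,
\[
\|f\|_{L^4((0,1)\times M)}\le C\Big(\|f(0)\|_{H^{1/2}}+\|\partial_\tau f(0)\|_{H^{-1/2}}+\|(\partial_\tau^2-\widetilde\Delta)f\|_{L^1(0,1;H^{-1/2})}\Big).
\]
\end{Lemma}

The homogeneous estimate is the one in the cited papers; see also the introduction of \cite{BSS}. The source term is included by Duhamel's formula.

\end{document}
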